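\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\def\O{\Omega}
\def\o{\omega}
\def\eps{\epsilon}
\def\R{\mathbb{R}}
\def\K{\mathcal{K}}

\title[The full Harnack inequality for a degenerate integral equation]{The full Harnack inequality for integral equations with a degenerate dispersal radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study positive solutions of a nonlocal dispersal equation in which the dispersal radius $g$ may vanish. Assuming $g^{-d}\in L^p_{loc}$ with $p>1$, Coville bounded such solutions by their values away from the zeros of $g$. We prove the full inequality $\sup u\le C\inf u$ on every compact set. For positive continuous solutions and a lower semicontinuous dispersal profile, it holds for every bounded measurable $g$ that is positive almost everywhere. For a measurable profile it holds under a Kato type condition, which covers $p=1$. We find the optimal growth of $C$ in terms of $\|1/g\|_{L^q}$, including the critical case $q=d$, and we characterise the bounded domains in which the inequality extends to the boundary.
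\end{abstract}
\maketitle

\section{Introduction and Main results}
This paper deals with the Harnack inequality for the equation
\begin{equation}\label{eq}
\K u=b(x)u\quad\text{in }\O,
\end{equation}
where $\O\subset\R^d$ is open and connected, $d\ge1$, and
\[
\K u(x):=\int_\O k(x,y)u(y)\,dy\quad(x\in\R^d),\qquad k(x,y):=J\Big(\frac{x-y}{g(y)}\Big)\frac1{g^d(y)}.
\]
This kernel comes from the work of Cort\'azar, Coville, Elgueta and Mart\'inez \cite{CCEM}. It describes a population in which an individual located at $y$ jumps a distance of order $g(y)$. We are interested in environments where $g$ is not bounded away from zero.

For functions with a restricted mean value property, Harnack estimates go back to Veech \cite{V} and to Cornea and Vesel\'y \cite{CV}. The local bounds on the kernel required there may fail at a zero of $g$. The theory of singular jump kernels, see for example \cite{BL}, does not apply to \eqref{eq}. The more recent estimates of \cite{CH,TZ} concern one dimensional equations with a drift and a nondegenerate kernel. To our knowledge, the best result for a degenerate $g$ is the following. It is proved for $J$ as in (H1) below and for a positive $b\in C(\bar\O)$.

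\begin{theorem}[Coville \cite{Co}]\label{th-cov}
Suppose that $0\le g\le\beta$, that $g^{-d}\in L^p_{loc}$ for some $p>1$, and that the zeros of $g$ in $\O$ lie in a compact subset of $\O$. Let $\o\subset\bar\O$ be compact and let $\eta>0$ be small. Then positive continuous solutions of \eqref{eq} satisfy
\[
u(x)\le C_\eta u(y)\qquad\text{for }x\in\o,\ y\in\o\cap\o'.
\]
Here $\o'$ is a compact set containing the points of $\{y\in\O\,|\,g(y)>\eta,\ d(y,\o)<\beta\}$ at distance more than $\eta$ from the boundary of that set. If $\o$ satisfies a uniform inner cone condition, all $y\in\o$ with $g(y)>2\eta$ are allowed.
\end{theorem}

The point $y$ must thus stay away from the zeros of $g$, and it is asserted in \cite[Section 2.2]{Co2} that the usual Harnack estimate is lost when $g$ vanishes. We show that it survives, and that the integrability assumption on $1/g$ can be dropped.

Our standing assumptions are that $J$, $g$, $b$ are Borel functions and that
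\begin{align*}
&\textstyle\int J=1,\quad m_0\chi_{B(0,r_0)}\le J\le M_0\chi_{B(0,1)}\quad\text{with }m_0>0,\ 0<r_0\le1,&&(H1)\\
&0<g\le\beta\quad\text{almost everywhere in }\O,&&(H2)\\
&b>0,\text{ and $b$, $1/b$ are bounded on compact subsets of }\O.&&(H3)
\end{align*}
Balls are open. A \emph{solution} is a Borel function $u\ge0$, bounded on compact subsets of $\O$, which satisfies \eqref{eq} at every point. Given a bounded set $\o\subset\O$, we look for a constant $C$, independent of $u$, such that
\begin{equation}\label{H}
\sup_\o u\le C\inf_\o u.
\end{equation}
\emph{Whenever $\bar\o$ meets $\partial\O$, it is understood that $b$, $1/b$ and $u$ are bounded on bounded subsets of $\O$.} This is the case if $b,u\in C(\bar\O)$ and $b>0$ on $\bar\O$.

Our first result requires nothing of $g$ beyond (H2).

\begin{theorem}\label{th1}
Assume (H1--H3), with $J$ lower semicontinuous and $b$ continuous. Then for every compact set $\o\subset\O$ there is a constant $C$ such that \eqref{H} holds for all positive continuous solutions of \eqref{eq}.
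\end{theorem}

To treat measurable data and the boundary, we measure the contribution of the short jumps by
\[
\kappa_\eta(x):=\int_{\{y\in\O\,|\,g(y)<\eta\}}k(x,y)\,dy .
\]
We say that \emph{condition (K) holds at $z\in\bar\O$} if $\kappa_\eta\to0$ as $\eta\to0$, uniformly on a neighbourhood of $z$ in $\R^d$. Since
\begin{equation}\label{kL1}
\kappa_\eta(x)\le M_0\int_{\O\cap B(x,\eta)}g^{-d},
\end{equation}
(K) holds at $z$ as soon as $g^{-d}$ is integrable near $z$. We say that \emph{the cone condition holds at $z\in\partial\O$} if every $x\in\O$ close to $z$ is the vertex of a closed cone of fixed angle and height contained in $\O$.

\begin{theorem}\label{th2}
Assume (H1--H3) and that (K) holds at every point of $\O$. Let $\o\subset\O$ be bounded, and suppose that at each $z\in\bar\o\cap\partial\O$ one of the following is true:
\begin{itemize}
\item[(a)] $g$ is bounded below by a positive constant near $z$;
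\item[(b)] (K) and the cone condition hold at $z$.
\end{itemize}
Then there is a constant $C$ such that \eqref{H} holds for all solutions of \eqref{eq}.
\end{theorem}

Case (a) needs no regularity of $\O$ or of $\o$. The link between the two theorems is that (K) is forced by the existence of a single positive continuous solution.

\begin{proposition}\label{prop}
Assume (H1--H3), with $J$ lower semicontinuous and $b$ continuous. If \eqref{eq} has a positive continuous solution, then (K) holds at every point of $\O$. Conversely, if $J$ is continuous and (K) holds at every point of $\O$, then \eqref{eq} has a positive continuous solution for some positive $b\in C(\O)$.
\end{proposition}

Next we determine how the constant depends on $g$.

\begin{theorem}\label{th3}
Assume (H1--H2) and $0<b_-\le b\le b_+$. Let $\o\subset\O$ be bounded, and suppose that the cone condition holds at each point of $\bar\o\cap\partial\O$. There is a bounded open set $\O'\subset\O$, which depends only on $\O,\o,r_0,\beta$ and is relatively compact in $\O$ if $\o$ is, such that all solutions of \eqref{eq} satisfy the following.
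\begin{itemize}
\item[(i)] If $q>d$ and $1/g\in L^q(\O')$, then
\[
\sup_\o u\le\exp\big(C_0(1+\|1/g\|_{L^q(\O')})\big)\inf_\o u .
\]
\item[(ii)] If $b\ge1$ and $1/g\in L^d(\O')$, then
\[
\sup_\o u\le\exp\big(C_0(1+\|1/g\|^d_{L^d(\O')})\big)\inf_\o u .
\]
\end{itemize}
The constant $C_0$ depends only on $\O,\o,J,\beta,b_-,b_+$ and, in (i), on $q$.
\end{theorem}

Our last result identifies the bounded domains in which $g$ may vanish on the boundary.

\begin{theorem}\label{th4}
Let $\O$ be bounded and $d\le q<\infty$. The following are equivalent.
\begin{itemize}
\item[(i)] For all $J,g,b$ satisfying (H1--H3) with $1/g\in L^q(\O)$, there is a constant $C$ such that \eqref{H} holds with $\o=\O$.
\item[(ii)] $\displaystyle\int_\O|y-z|^{-q}\,dy=\infty$ for every $z\in\partial\O$.
\end{itemize}
\end{theorem}

For the cusp $\{0<y_1<1,\ |y'|<y_1^a\}$ with $a\ge1$, the condition reads $q\ge1+a(d-1)$.

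\section{Comments and strategy of the proofs}
The examples of Section \ref{s-ex} show that these statements are sharp in the following respects.
\begin{itemize}
\item For $b_+$ large enough, the powers $1$ and $d$ of the norms in Theorem \ref{th3} cannot be lowered.
\item In Theorem \ref{th3}(ii), the assumption $b\ge1$ cannot be replaced by $b\ge b_-$ for any $b_-<1$.
\item For $q<d$, the norm $\|1/g\|_{L^q}$ does not control the constant, and a nontrivial continuous solution may vanish. So $p=1$ is the exact threshold for the assumption $g^{-d}\in L^p_{loc}$.
\item Theorem \ref{th1} is false if the lower semicontinuity of $J$ is omitted, at least for $d=1$.
\end{itemize}
We also show there that (K) can hold when $\log g$ is not integrable on any ball.

As in \cite{Co}, we split $\K u$ into short and long jumps and absorb the short ones. For the lower bound, \cite{Co} uses chains of balls inside $\{g>\eta\}$, which cannot reach the zeros of $g$. We work instead with the function
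\[
w(x)=\sup_{r}\ r^{d+2}\inf_{B(x,r)}\K u .
\]
If $\rho$ is a maximising radius, then $|\nabla\log w|\lesssim1/\rho$. Moreover $g\lesssim\rho$ on a fixed fraction of $B(x,\rho)$, since otherwise a larger radius would do better. These two facts control the oscillation of $\log w$. In the critical case the norm of $1/g$ does not make the short jumps uniformly small. We then use the balance of mass across the sets $\{g<2^j\}$, one scale at a time.

Several ingredients have classical models. Condition (K) plays the role of the Kato class of Aizenman and Simon \cite{AS}. Lemma \ref{lem-growth} is a growth lemma in the spirit of Landis, and Lemma \ref{lem-abs} is the standard weighted supremum argument of elliptic theory. Theorem \ref{th3}(ii) may be compared with the Harnack inequality for elliptic equations with a drift in $L^d$ \cite{Sa}, which we do not use.

Section \ref{s-pre} contains three elementary lemmas, and Section \ref{s-loc} the local estimates. The theorems are proved in Section \ref{s-H}, and the examples are built in Section \ref{s-ex}.

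\section{Preliminaries}\label{s-pre}
Changing $g$ on a null set does not affect $\K$, so we assume $0<g\le\beta$ everywhere. We will use constantly that $\int_{\R^d}k(x,y)\,dx=1$, that $k(x,y)=0$ if $|x-y|\ge g(y)$, and that $k(x,y)\ge m_0g^{-d}(y)$ if $|x-y|<r_0g(y)$. The first two facts and Fubini's theorem give
\begin{equation}\label{dens}
|\O\cap B(x,r)\cap\{g<\eta\}|\le\int_{B(x,r+\eta)}\kappa_\eta .
\end{equation}
For $v:\R^d\to[0,\infty]$ we put
\[
A:=d+2,\qquad \Psi_v(x,r):=r^A\inf_{B(x,r)}v .
\]
The infimum is nonincreasing and left continuous in $r$, so $\Psi_v(x,\cdot)$ is upper semicontinuous. By inclusion of balls,
\begin{equation}\label{shift}
\Psi_v(x',r-|x-x'|)\ge\Big(1-\frac{|x-x'|}r\Big)^A\Psi_v(x,r)\qquad\text{if }|x-x'|<r.
\end{equation}

\begin{lemma}\label{lem-growth}
Given $\theta,\lambda>0$, there is $L=L(d,J,\theta,\lambda)\ge4/r_0$ with the following property. Let $E\subset\O\cap B(x,r)$ satisfy $|E|\ge\theta r^d$ and $Lr\le g\le h$ on $E$. If $v\ge\lambda\K(v\chi_E)$ in $\R^d$, then $\Psi_v(x,R)\ge2\Psi_v(x,r)$ for some $R\in(r,h]$.
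\end{lemma}

\begin{proof}
For some $j\ge0$, the set $E_j:=E\cap\{2^jLr\le g<2^{j+1}Lr\}$ has measure at least $2^{-j-1}\theta r^d$. Let $R:=r_02^{j-1}Lr$, so that $2r\le R\le h$. For $x'\in B(x,R)$ and $y\in E_j$ we have $|x'-y|<2R\le r_0g(y)$. Therefore
\[
v(x')\ge\lambda m_0(2^{j+1}Lr)^{-d}\,2^{-j-1}\theta r^d\inf_{B(x,r)}v .
\]
This gives $\Psi_v(x,R)\ge\lambda m_0\theta r_0^{A}L^22^{j-2d-3}\Psi_v(x,r)$, and it suffices to take $L$ large.
\end{proof}

For a measurable set $Z\subset\O$ and $j\in\mathbb Z$, let
\begin{equation}\label{nj}
Z_j:=Z\cap\{g<2^j\},\qquad n_j:=2^{-jd}|Z_j| .
\end{equation}
Summing a geometric series under the integral, we get
\begin{equation}\label{sumn}
\sum_{j\in\mathbb Z}n_j\le2\int_Zg^{-d}.
\end{equation}
The next lemma will replace Morrey's inequality in the critical case.

\begin{lemma}\label{lem-count}
Let $X\subset\R^d$ and $w,\rho:X\to(0,\infty)$. Assume that for all $x,x'\in X$
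\begin{gather}
w(x')\ge2^{-A}w(x)\quad\text{if }|x-x'|\le\rho(x)/2,\label{c1}\\
|Z\cap B(x,\rho(x))\cap\{g<L\rho(x)\}|\ge\theta\rho(x)^d.\label{c2}
\end{gather}
Let $X_j:=\{x\in X\,|\,2^{j-1}\le L\rho(x)<2^j\}$. Then the set $\log w(X_j)\subset\R$ has outer measure at most $C(d,\theta,L)\,n_j$.
\end{lemma}

\begin{proof}
Let $s:=2^{j-2}/L$, so that $2s\le\rho<4s$ on $X_j$. Consider points $x_i\in X_j$ at mutual distances at least $s$. The balls $B(x_i,4s)$ overlap at most $9^d$ times, and by \eqref{c2} each meets $Z_j$ in measure at least $\theta(2s)^d$. Hence there are at most $(18L)^dn_j/\theta$ such points. Take a maximal family. Every $x\in X_j$ is within distance $s$ of some $x_i$, and \eqref{c1}, used in both directions, gives $|\log w(x)-\log w(x_i)|\le A\log2$.
\end{proof}

\begin{lemma}\label{lem-abs}
Let $D:=\O\cap B(z,2\delta)$ and $s(x):=\delta-|x-z|/2$. If $u\ge0$ is bounded on $D$ and
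\begin{equation}\label{abs}
u(x)\le2^{-A-1}\sup_{\O\cap B(x,s(x))}u+Ts(x)^{-A}\qquad\text{for all }x\in D,
\end{equation}
then $u\le2^{A+1}\delta^{-A}T$ on $\O\cap B(z,\delta)$.
\end{lemma}

\begin{proof}
Let $M:=\sup_Ds^Au<\infty$. Since $s\ge s(x)/2$ on $B(x,s(x))$, \eqref{abs} yields $M\le M/2+T$. Finally, $s\ge\delta/2$ on $B(z,\delta)$.
\end{proof}

\section{Local uniform estimates}\label{s-loc}
In the first two lemmas $u$ is a solution of \eqref{eq}, $v:=\K u$, and
\[
w(x):=\sup_{0<r\le\beta}\Psi_v(x,r)\qquad(x\in\O).
\]
Since $v=bu$ in $\O$, we have
\begin{equation}\label{wu}
w\le\beta^Abu\quad\text{in }\O.
\end{equation}
By a \emph{convex body} we mean a compact convex set with nonempty interior.

\begin{lemma}\label{lem-osc}
Let $V\subset\O$ be a convex body on which $b\le b_+$. There is a constant $C$, depending only on $J,\beta,b_+$, on $V$ up to congruence and, in (ii), on $q$, such that $\sup_Vw\le e^H\inf_Vw$ in each of the following cases:
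\begin{itemize}
\item[(i)] $\kappa_\eta\le1/C$ on the $2\eta$-neighbourhood of $V$, and $H=C/\eta$;
\item[(ii)] $q>d$ and $H=C\|1/g\|_{L^q(V)}<\infty$;
\item[(iii)] $H=C\int_Vg^{-d}<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $2\theta:=|V|(\beta+\operatorname{diam}V)^{-d}$. By convexity, $|V\cap B(x,r)|\ge2\theta r^d$ for $x\in V$ and $r\le\beta$. For $E\subset V$ we have $v\ge\K(u\chi_E)\ge b_+^{-1}\K(v\chi_E)$. Let $L$ be given by Lemma \ref{lem-growth} with $\lambda=1/b_+$.

Let $x\in V$ with $w(x)>0$. As $v(x)<\infty$, the supremum defining $w(x)$ is attained at some radius $\rho=\rho(x)>0$. By Lemma \ref{lem-growth} with $h=\beta$, the set $V\cap B(x,\rho)\cap\{g\ge L\rho\}$ has measure less than $\theta\rho^d$. So \eqref{c2} holds with $Z=V$. Moreover, by \eqref{shift},
\begin{equation}\label{lip}
w(x')\ge\big(1-|x-x'|/\rho(x)\big)_+^A\,w(x)\qquad(x'\in V).
\end{equation}

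The radius $\rho(x)$ has a lower bound $\rho_0>0$ independent of $x$. Indeed, \eqref{c2} and \eqref{dens} give $\theta\rho^d\le\int_{B(x,(L+1)\rho)}\kappa_{L\rho}$. In case (i), with $C$ large, this excludes $L\rho\le\eta$, and we take $\rho_0=\eta/L$. In the other cases we use that $\int_{V\cap B(x,\rho)}g^{-d}\ge\theta L^{-d}$ by \eqref{c2}, and that $g^{-d}\in L^1(V)$.

Applying \eqref{lip} along finely subdivided segments, we see that either $w\equiv0$ on $V$, in which case there is nothing to prove, or $w>0$ and $\log w$ is $A/\rho_0$-Lipschitz on $V$. This proves (i).

At an interior point of $V$ where $\log w$ is differentiable, \eqref{lip} and \eqref{c2} imply
\[
|\nabla\log w(x)|\le\frac A{\rho(x)}\le\frac{AL}{\theta\rho(x)^d}\int_{V\cap B(x,\rho(x))}\frac1g\le C\,\mathcal M(\chi_V/g)(x),
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. Now (ii) follows from the boundedness of $\mathcal M$ on $L^q(\R^d)$ and from Morrey's inequality $\operatorname{osc}_Vf\le C\|\nabla f\|_{L^q(V)}$.

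Finally, $\log w(V)$ is an interval. By Lemma \ref{lem-count} and \eqref{sumn} its length is at most $C\int_Vg^{-d}$, which is (iii).
\end{proof}

We now bound the long jumps in terms of $w$.

\begin{lemma}\label{lem-long}
Let $x\in\O$, $\eta>0$ and $\Gamma\subset\O$. Assume that $d(y,\Gamma)<r_0g(y)/8$ for every $y\in\O$ with $g(y)\ge\eta$ and $|x-y|<g(y)$. Then
\[
\K(u\chi_{\{g\ge\eta\}})(x)\le C(d,J)\,\eta^{-A}\sup_\Gamma w .
\]
\end{lemma}

\begin{proof}
Let $h=2^j\eta$ with $j\ge0$. The set $\{y\,|\,h\le g(y)<2h,\ |x-y|<g(y)\}$ lies in $B(x,2h)$, so it splits into at most $C$ measurable pieces of diameter at most $r_0h/4$. Let $Y$ be a nonempty piece. Then $h\le\beta$, and there is $p\in\Gamma$ with $d(p,Y)<r_0h/4$. For $x'\in B(p,r_0h/2)$ and $y\in Y$ we have $|x'-y|<r_0g(y)$, whence $v(x')\ge m_0\int_Yug^{-d}$. Thus
\[
\int_Yk(x,y)u(y)\,dy\le M_0\int_Yug^{-d}\le\frac{M_0}{m_0}\Big(\frac{r_0h}2\Big)^{-A}w(p).
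\]
We conclude by summing over the pieces and over $j$.
\end{proof}

The last estimate is a maximum principle. It is needed only for Theorem \ref{th3}(ii).

\begin{lemma}\label{lem-max}
Let $Z\subset\O$ be bounded and measurable with $\Lambda:=\int_Zg^{-d}<\infty$. Let $\lambda>0$, $F\ge0$, and let $u\ge0$ be a bounded measurable function on $Z$ such that
\[
\lambda\K(u\chi_Z)\le u\le\K(u\chi_Z)+F\quad\text{on }Z.
\]
Then $\K(u\chi_Z)+F\le e^{C\Lambda}F$ in $\R^d$, with $C=C(d,J,\lambda)$.
\end{lemma}

\begin{proof}
With the notation \eqref{nj}, put
\[
v_j:=\K(u\chi_{Z_j}),\qquad\Phi_j:=\int_{\R^d\setminus Z_j}v_j,\qquad S_j:=F+M_0\int_{Z\setminus Z_j}ug^{-d}.
\]
The quantity $\Phi_j$ is the mass leaving $Z_j$. On $Z_j$ we have $u\le v_j+S_j$. We integrate this over $Z_j$ and use $\int_{Z_j}u=\int_{\R^d}v_j<\infty$ to obtain
\begin{equation}\label{flux}
\Phi_j\le|Z_j|S_j=2^{jd}n_jS_j .
\end{equation}
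Let $\theta:=|B(0,1)|/3$, let $L$ be given by Lemma \ref{lem-growth}, and let $\eps:=\theta(2L)^{-d}$. Call an integer $j$ \emph{light} if $n_j<\eps$. By \eqref{sumn}, all but finitely many integers are light.

\begin{claim}
Let $i<j$ be consecutive light integers and $N:=\sum_{i<l<j}n_l$. Then
\[
S_i-S_j\le Ce^{CN}2^{-jd}\Phi_j .
\]
\end{claim}

Granting the claim, \eqref{flux} gives $S_i\le(1+Ce^{CN}n_j)S_j\le e^{C(N+n_j)}S_j$. We have $S_j=F$ for large $j$. Multiplying these inequalities and using \eqref{sumn}, we get
\[
F+M_0\int_Zug^{-d}=\lim_{i\to-\infty}S_i\le e^{2C\Lambda}F,
\]
which proves the lemma.
\end{proof}

\begin{proof}[Proof of the claim]
The function $v_j$ is bounded and has bounded support. Set
\[
a:=2^{i-1}/L,\qquad\tilde w(x):=\max_{a\le r\le2^j}\Psi_{v_j}(x,r)\quad(x\in\R^d),\qquad t:=\theta^{-1}2^{2j}\Phi_j .
\]
We first show that
\begin{equation}\label{wt}
\tilde w\le e^{CN}t\quad\text{in }\R^d.
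\end{equation}
Let $X:=\{\tilde w>t\}$, which we may suppose nonempty. For $x\in X$, let $\rho=\rho(x)$ be a maximising radius. Since $v_j\ge\rho^{-A}\tilde w(x)$ on $B(x,\rho)$,
\[
|B(x,\rho)\setminus Z_j|\le\rho^{d+2}\Phi_j/\tilde w(x)\le\theta\rho^d .
\]
For $E\subset Z_j$ we have $v_j\ge\K(u\chi_E)\ge\lambda\K(v_j\chi_E)$. So Lemma \ref{lem-growth} with $h=2^j$ shows that $|Z_j\cap B(x,\rho)\cap\{g\ge L\rho\}|<\theta\rho^d$. As $|B(x,\rho)|=3\theta\rho^d$, it follows that
\begin{equation}\label{heavy}
|Z_j\cap B(x,\rho)\cap\{g<L\rho\}|\ge\theta\rho^d .
\end{equation}
Define $l$ by $2^{l-1}\le L\rho<2^l$, so that $l\ge i$. By \eqref{heavy}, $n_{\min(l,j)}\ge2^{-ld}\theta\rho^d\ge\eps$. Since $i$ and $j$ are light, this forces $i<l<j$. In particular $\rho\ge2a$, and \eqref{shift} gives
\[
\tilde w(x')\ge\big(1-|x-x'|/\rho(x)\big)^A\tilde w(x)\qquad\text{for }x\in X,\ |x-x'|\le\rho(x)/2.
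\]
Hence $f:=\max(\tilde w,t)$ satisfies $f(x')\ge(1-|x-x'|/(2a))^Af(x)$ whenever $|x-x'|\le a$, and so $f$ is continuous. It equals $t$ outside a bounded set. Therefore $\tilde w(X)$ contains the interval $(t,\sup\tilde w)$. On the other hand, Lemma \ref{lem-count} applies to $\tilde w$ on $X$, with $X_l$ empty unless $i<l<j$. So $\log\tilde w(X)$ has outer measure at most $CN$. This implies that $t>0$ and proves \eqref{wt}.

Now tile $\R^d$ by cubes $Q$ of diameter $r:=r_02^{i-1}\in[a,2^j]$, with centres $x_Q$. Put $I_Q:=\int_{Q\cap(Z_j\setminus Z_i)}ug^{-d}$, so that $S_i-S_j=M_0\sum_QI_Q$. Since $g\ge2^i$ on $Z_j\setminus Z_i$,
\[
v_j\ge m_0I_Q\quad\text{on }B(x_Q,r)\supset Q .
\]
If $|Q\setminus Z_j|\ge|Q|/2$, then $I_Q\le C2^{-id}\int_{Q\setminus Z_j}v_j$. These cubes contribute at most $C2^{-id}\Phi_j$ in total. The number of the other cubes is at most $2|Z_j|/|Q|\le C2^{(j-i)d}$, because $j$ is light. For each of them, \eqref{wt} gives
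\[
I_Q\le m_0^{-1}r^{-A}\tilde w(x_Q)\le Ce^{CN}2^{2(j-i)}2^{-id}\Phi_j .
\]
Altogether $S_i-S_j\le Ce^{CN}2^{(2d+2)(j-i)}2^{-jd}\Phi_j$. No integer between $i$ and $j$ is light, so $j-i\le1+N/\eps$, and the claim follows.
\end{proof}

\section{Harnack inequalities}\label{s-H}
We begin with Theorems \ref{th2} and \ref{th3}, from which the other results will be derived.

\begin{proof}[Proof of Theorems \ref{th2} and \ref{th3}]
Let $u$ be a solution, let $w$ be as in Section \ref{s-loc}, and fix $x_*\in\O$. We write $P\lesssim Q$ if $P\le CQ$ with an \emph{admissible} constant $C$, and $P\approx Q$ if $P\lesssim Q\lesssim P$. For Theorem \ref{th2}, admissible means independent of $u$. For Theorem \ref{th3}, it means bounded by an exponential of the form stated there. In that case all the geometric choices below depend only on $\O,\o,r_0,\beta$. We then take for $\O'$ a bounded open subset of $\O$ containing all the convex bodies used. If $\bar\o\subset\O$ these are finitely many balls, and $\O'$ can be taken relatively compact.

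Since $\bar\o$ is compact, it suffices to find, for each $z\in\bar\o$, a radius $\delta>0$ such that
\begin{equation}\label{goal}
u\approx w(x_*)\quad\text{on }\O\cap B(z,\delta).
\end{equation}

\subsection*{Step 1: compact subsets}
Let $\Sigma\subset\O$ be compact. As $\O$ is connected, $\Sigma\cup\{x_*\}$ is contained in a connected union of finitely many closed balls lying in $\O$. Lemma \ref{lem-osc}, applied to each ball, gives
\begin{equation}\label{step1}
w\approx w(x_*)\quad\text{on }\Sigma.
\end{equation}

\subsection*{Step 2: the lower bound and the long jumps}
In Steps 2 to 4, $z$ is either a point of $\O$ or a boundary point at which the cone condition holds. For Theorem \ref{th2} we also suppose that (K) holds at $z$.

For a small $\delta\le1$, each $x\in D':=\O\cap B(z,3\delta)$ belongs to a convex body $V_x\subset\O$, and all the $V_x$ are congruent. We take $V_x=\bar B(z,3\delta)$ if $z\in\O$, and a cone otherwise. For Theorem \ref{th2}, we shrink $\delta$ and the cones so that $\kappa_\eta\to0$ uniformly on a neighbourhood of the closure of $\bigcup_xV_x$. Each $V_x$ contains a ball of fixed radius, so all the $V_x$ meet a fixed compact subset of $\O$. By Lemma \ref{lem-osc} and \eqref{step1}, $w\approx w(x_*)$ on $D'$. Together with \eqref{wu}, this gives the lower bound in \eqref{goal}.

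Let $\Pi\subset\O$ be a finite set such that each point of $\O\cap B(z,2\delta+\beta)$ is at distance less than $r_0\delta/8$ from $\Pi$. Let $x\in D:=\O\cap B(z,2\delta)$. If $y\in\O$ and $|x-y|<g(y)$, then $y\in D'$ or $g(y)>\delta$. So Lemma \ref{lem-long} applies with $\Gamma=D'\cup\Pi$, for every $\eta$. We obtain a number $W\lesssim w(x_*)$ such that
\begin{equation}\label{long}
\K(u\chi_{\{g\ge\eta\}})\le W\eta^{-A}\quad\text{on }D,\text{ for all }\eta>0.
\end{equation}
For the upper bound in \eqref{goal}, it remains by Lemma \ref{lem-abs} to prove \eqref{abs} with $T\lesssim W$. Fix $x\in D$, and write $s:=s(x)\le1$ and $M:=\sup_{\O\cap B(x,s)}u$.

\subsection*{Step 3: the short jumps in Theorems \ref{th2} and \ref{th3}(i)}
Let $b_-$ be a positive lower bound for $b$ on $D$. Choose $\tau\le1$ such that $\kappa_\tau\le2^{-A-1}b_-$ on $D$. For Theorem \ref{th2} this is possible by (K). For Theorem \ref{th3}(i), \eqref{kL1} and H\"older's inequality give
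\[
\kappa_\tau\le C\|1/g\|^d_{L^q(D')}\tau^{d(1-d/q)}\quad\text{on $D$, for }\tau\le\delta.
\]
So $1/\tau$ can be taken polynomial in $1+\|1/g\|_{L^q(\O')}$, and is admissible. By \eqref{long} with $\eta=\tau s$,
\[
b_-u(x)\le\K u(x)\le2^{-A-1}b_-M+W(\tau s)^{-A}.
\]
This is \eqref{abs}.

\subsection*{Step 4: the short jumps in Theorem \ref{th3}(ii)}
Let $\Lambda:=\int_{\O'}g^{-d}$, let $n\ge2$ be an integer, and put $\eta:=s/n$. For some $i\in\{1,\dots,n-1\}$, the integral of $g^{-d}$ over the shell $\O\cap(B(x,(i+1)\eta)\setminus B(x,i\eta))$ is at most $\Lambda/(n-1)$. Let $Z:=\O\cap B(x,i\eta)\cap\{g<\eta\}$. If $x'\in B(x,i\eta)$, $g(y)<\eta$ and $k(x',y)>0$, then $y$ lies in $Z$ or in this shell. Since $1\le b\le b_+$, we deduce that on $\O\cap B(x,i\eta)$
\[
b_+^{-1}\K(u\chi_Z)\le u\le\K(u\chi_Z)+F,\qquad F:=\frac{M_0\Lambda}{n-1}M+Wn^As^{-A}.
\]
Lemma \ref{lem-max} yields $u(x)\le e^{C\Lambda}F$. Choose the least $n\ge2$ with $n-1\ge2^{A+1}M_0\Lambda e^{C\Lambda}$. Then \eqref{abs} holds with $T=e^{C\Lambda}n^AW\lesssim W$. This completes the proof of Theorem \ref{th3}.

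\subsection*{Step 5: boundary points of type (a)}
We first note that, for any $z\in\bar\O$,
\begin{equation}\label{reach}
|\{y\in\O\,|\,|y-z|<r_0g(y)\}|>0\quad\Longrightarrow\quad u\gtrsim w(x_*)\text{ near }z.
\end{equation}
Indeed, there are then $\delta>0$ and a compact set $E\subset\O$ of positive measure on which $|y-z|+\delta<r_0g(y)$. So $\K u\ge m_0\beta^{-d}|E|\inf_Eu$ on $B(z,\delta)$, and $\inf_Eu\gtrsim w(x_*)$ by \eqref{wu} and \eqref{step1}.

Suppose now that $g\ge\alpha>0$ on $\O\cap B(z,2\alpha)$. The lower bound in \eqref{goal} follows from \eqref{reach}. On $B(z,\alpha)$ we have $\K u=\K(u\chi_{\{g\ge\alpha\}})$. Choose a finite set $\Gamma\subset\O$ at distance less than $r_0\alpha/8$ from each point of $\O\cap B(z,\alpha+\beta)$. Lemma \ref{lem-long} and \eqref{step1} give the upper bound. This completes the proof of Theorem \ref{th2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop} and Theorem \ref{th1}]
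Let $u$ be a positive continuous solution, and let $f_\eta:=\K(u\chi_{\{g\ge\eta\}})$. By Fatou's lemma $f_\eta$ is lower semicontinuous. As $\eta\downarrow0$, it increases at every point of $\O$ to the continuous function $bu$. By Dini's theorem,
\[
\K(u\chi_{\{g<\eta\}})=bu-f_\eta\to0
\]
uniformly on compact subsets of $\O$. The left side at $x$ is at least $\kappa_\eta(x)\inf_{\O\cap B(x,\eta)}u$. Hence (K) holds at every point of $\O$.

Theorem \ref{th1} follows. If there is no positive continuous solution there is nothing to prove, and otherwise Theorem \ref{th2} applies.

For the converse, let $J$ be continuous and assume (K) in $\O$. Then $b:=\K1$ is a locally uniform limit of the continuous functions $\K\chi_{\{g\ge\eta\}}$. If $b(z)=0$ for some $z\in\O$, then $g(y)\le|y-z|/r_0$ almost everywhere. For small $r$, this contradicts (K) and \eqref{dens} with $x=z$, $\eta=r/r_0$. Thus $b>0$, and $u\equiv1$ solves \eqref{eq}.
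\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Assume (ii). Since $g^{-d}\in L^1(\O)$, \eqref{kL1} shows that $\kappa_\eta\to0$ uniformly on $\R^d$. So \eqref{step1} and \eqref{reach} are available. Fix $\eta$ with $\kappa_\eta\le\frac12\inf_\O b$. Lemma \ref{lem-long}, with a sufficiently dense finite set $\Gamma\subset\O$, gives
\[
\sup_\O u\le\tfrac12\sup_\O u+Cw(x_*).
\]
If the hypothesis of \eqref{reach} failed at some $z\in\bar\O$, we would have $\int_\O|y-z|^{-q}dy\le r_0^{-q}\int_\O g^{-q}<\infty$. This is excluded by (ii) if $z\in\partial\O$, and by $q\ge d$ if $z\in\O$. By compactness, $\inf_\O u\ge cw(x_*)$, and (i) holds.

Conversely, suppose that $\int_\O|y-z|^{-q}dy<\infty$ for some $z\in\partial\O$. Take $J$ continuous and $g(y):=\min(\beta,|y-z|/2)$. Then $1/g\in L^q(\O)$ and $k(z,\cdot)=0$. By dominated convergence, $\K$ is a bounded operator on $C(\bar\O)$. Let $\mu>\|\K\|$, let $f\in C_c(\O)$ be nonnegative and nonzero, and set $u:=\sum_{n\ge0}\mu^{-n}\K^nf$. Then $\K u=\mu(u-f)$, and $\K u\ge\K f>0$ on $\operatorname{supp}f$.

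Define $b:=\K u/u$ where $\K u>0$, and $b:=\mu$ outside $\operatorname{supp}f$. These two relatively open sets cover $\bar\O$ and the definitions agree on their intersection. So $b$ is positive and continuous on $\bar\O$, and $u$ solves \eqref{eq}. As $u\not\equiv0$ and $u(z)=0$, (i) fails.
\end{proof}

\section{Construction of examples}\label{s-ex}
In the first three subsections, $\O=\R^d$, $\o=\bar B(0,1)$, and $J$ is continuous and radial.

\subsection{Optimality of the exponents}
Let $g(y)=G(|y|)$, where $G\le\beta$ is $\frac12$-Lipschitz and positive on $(0,\infty)$. For $\gamma\ge0$ let
\begin{equation}\label{ug}
u(x):=\exp\Big(\gamma\int_1^{|x|}\frac{ds}{G(s)}\Big).
\end{equation}
Wherever $g(x)>0$ we have, with constants depending only on $d$ and $J$,
\begin{equation}\label{ratio}
ce^{\gamma r_0/16}\le\frac{\K u(x)}{u(x)}\le Ce^{2\gamma}.
\end{equation}
Indeed, if $|x-y|<g(y)$, then $g(y)/2\le G\le3g(y)/2$ between $|x|$ and $|y|$. So $g(y)$ is comparable to $g(x)$ and $u(y)\le e^{2\gamma}u(x)$, which gives the upper bound. For the lower bound, write $x=|x|e$ with $|e|=1$ and integrate over the ball of centre $x+r_0g(x)e/4$ and radius $r_0g(x)/8$. On this ball $|x-y|<r_0g(y)$ and $|y|\ge|x|+r_0g(x)/8$, while $G\le2g(x)$ between $|x|$ and $|y|$.

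Fix $\gamma$ so large that the left side of \eqref{ratio} is at least $1$. Then $u$ solves \eqref{eq} with $b:=\K u/u\in[1,b_+]$, where $b_+$ does not depend on $G$, and
\[
\log\big(\sup_\o u/\inf_\o u\big)=\gamma\int_0^1\frac{ds}{G(s)}.
\]
Let $\O'$ be any bounded open set, and let $\eps\to0$.
\begin{itemize}
\item For $G\equiv\eps$, this quantity is $\gamma/\eps$, while $\|1/g\|_{L^q(\O')}\le C/\eps$. So Theorem \ref{th3}(i) is sharp.
\item For $G(s)=\min(\beta,\eps+s/2)$, it is at least $2\gamma\log\frac1{2\eps}$, while $\int_{\O'}g^{-d}\le C\log\frac1\eps$. So Theorem \ref{th3}(ii) is sharp. Here $\|1/g\|_{L^q(\O')}$ stays bounded for each $q<d$.
\item For $G(s)=\min(\beta,s/2)$, $u$ is a multiple of $|x|^{2\gamma}$ near $0$. By scaling and symmetry $b$ is constant there, and $\K u(0)=0$. We get a nontrivial continuous solution that vanishes at $0$, although $g^{-d}\in L^p_{loc}$ for all $p<1$.
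\end{itemize}

\subsection{The condition $b\ge1$}
Let $b_-<1$. The operator $\phi\mapsto J*(\phi\chi_{B(0,N)})$ is compact and self-adjoint on $L^2(B(0,N))$. Testing with a constant shows that its largest eigenvalue $\mu$ is at least $(1-1/N)^d$. Fix $N$ such that $\mu\ge b_-$. Take a nonnegative eigenfunction, extend it to $\phi\in C_c(\R^d)$ by $\mu\phi=J*(\phi\chi_{B(0,N)})$, and normalise it by $\max\phi=1$.

Let $g=\eps$ on $B(0,N\eps)$ and $g=\beta$ elsewhere. Then $\int_{\O'}g^{-d}$ is bounded as $\eps\to0$. The function $u_1(x):=\eps^{-d}\phi(x/\eps)$ satisfies $\mu u_1\le\K u_1\le\mu u_1+C$. By \eqref{ratio}, we can fix $\gamma$ so that $u_0:=e^{\gamma|x|/\beta}$ satisfies $2u_0\le\K u_0\le Cu_0$ when $g\equiv\beta$. Changing $g$ on $B(0,N\eps)$ removes $O(\eps^d)$ from $\K u_0$ and adds at most $2$, for small $\eps$. Hence $u:=u_0+u_1$ solves \eqref{eq} with a continuous $b$ such that $b_-\le b\le C$. However, $\sup_\o u/\inf_\o u\ge c\eps^{-d}$.

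\subsection{Condition (K) without integrability}
For $j\ge0$, let $\eps_j:=e^{-4^j}$, and let $E_j$ be the set of $y$ for which the fractional part of $y_1/\eps_j$ is less than $2^{-j}$. Almost every $y$ lies in finitely many $E_j$. Put $g(y):=\eps_j$ for the largest such $j$. Since $|E_j\cap B(x,\eps_j)|\le2^{-j}(2\eps_j)^d$, we have $\kappa_{\eps_l}\le2^{d-l}M_0$, and (K) holds everywhere. By Proposition \ref{prop}, positive continuous solutions exist for a suitable $b$. Yet for every ball $B$ and all large $j$,
\[
\int_B\log(1/g)\ge4^j|E_j\cap B|\ge c2^j .
\]

\subsection{The semicontinuity of $J$}
Let $d=1$ and $\O=(-2,\infty)$. Let $J_0$ be even, continuous and as in (H1), with associated operator $\K_0$. Put
\[
g(y):=2|y|/r_0\ \text{ on }(-2,-1],\qquad g(y):=\min(1,|y|/2)\ \text{ on }(-1,\infty).
\]
No jump from $(-1,0)$ or from $(0,\infty)$ reaches or crosses $0$. Set $f:=\K_0\chi_{(-2,-1]}$, which is bounded and continuous with $f(0)>0$. Set also $\sigma:=\int J_0(\xi)(1+\xi/2)^{-1}d\xi$. If $\phi$ is bounded and has one-sided limits at $0$, a change of variables gives $\K_0(\phi\chi_{(-1,\infty)})(0\pm)=\sigma\phi(0\pm)$.

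Let $u_0$ be given by \eqref{ug} with $G(s)=\min(1,s/2)$ for $x>0$, and let $u_0=0$ for $x\le0$. On $(0,\infty)$ put $b:=\K_0u_0/u_0$. This function is continuous, and constant near $0$. By \eqref{ratio}, $b\ge2\sup\K_0\chi_{(0,\infty)}$ if $\gamma$ is large. A Neumann series then provides a bounded continuous $u_1\ge0$ on $(0,\infty)$, with a limit $\ell$ at $0$, such that
\[
bu_1=\K_0(u_1\chi_{(0,\infty)})+f,\qquad b(0+)\ell=\sigma\ell+f(0).
\]
In particular $\ell>0$. Extend $u_1$ continuously so that it is positive on $[-2,0]$ and equals $1$ on $[-2,-1]$. Put $b:=\K_0u_1/u_1$ on $[-2,0)$. Then $b(0-)=b(0+)$, so $b$ extends to a positive continuous function on $\bar\O$. Both $u_0$ and $u_1$ satisfy $\K_0u=bu$ at every point, except that $\K_0u_1(0)=b(0)u_1(0)-\sigma\ell$.

Finally let $J:=J_0+c\chi_{\{r_0/2\}}$, where $c\int_{-2}^{-1}dy/g=\sigma\ell$. The map $y\mapsto y+r_0g(y)/2$ vanishes on $(-2,-1]$ and is injective on $(-1,\infty)$. So $\K\phi$ differs from $\K_0\phi$ only at $x=0$, where $c\int_{-2}^{-1}\phi/g$ is added. Thus $u_0+\eps u_1$ is a positive continuous solution of \eqref{eq} for every $\eps>0$. Its value at $0$ tends to $0$ with $\eps$, and its value at $1$ is at least $1$. Hence no constant works in \eqref{H} for $\o=[0,1]$.

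\begin{thebibliography}{99}
\bibitem{AS} M. Aizenman and B. Simon, Brownian motion and Harnack inequality for Schr\"odinger operators, \emph{Comm. Pure Appl. Math.} 35 (1982), 209--273.
\bibitem{BL} R. F. Bass and D. A. Levin, Harnack inequalities for jump processes, \emph{Potential Anal.} 17 (2002), 375--388.
\bibitem{CV} A. Cornea and J. Vesel\'y, Martin compactification for discrete potential theory and the mean value property, \emph{Potential Anal.} 4 (1995), 547--569.
\bibitem{CCEM} C. Cort\'azar, J. Coville, M. Elgueta and S. Mart\'inez, A nonlocal inhomogeneous dispersal process, \emph{J. Differential Equations} 241 (2007), 332--358.
\bibitem{Co2} J. Coville, On a simple criterion for the existence of a principal eigenfunction of some nonlocal operators, \emph{J. Differential Equations} 249 (2010), 2921--2953; arXiv:1106.5137.
\bibitem{Co} J. Coville, Harnack type inequality for positive solution of some integral equation, \emph{Ann. Mat. Pura Appl.} 191 (2012), 503--528; arXiv:1302.1677.
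\bibitem{CH} J. Coville and F. Hamel, On generalized principal eigenvalues of nonlocal operators with a drift, arXiv:1812.11412.
\bibitem{Sa} M. V. Safonov, Non-divergence elliptic equations of second order with unbounded drift, \emph{Amer. Math. Soc. Transl. Ser. 2} 229 (2010), 211--232.
\bibitem{TZ} H. Tong and T. Zhou, Generalized principal eigenvalues for nonlocal operators with drift, arXiv:2611.06316.
\bibitem{V} W. A. Veech, A converse to the mean value theorem for harmonic functions, \emph{Amer. J. Math.} 97 (1975), 1007--1027.
\end{thebibliography}
\end{document}
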